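\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cnt}[2]{\left(#1\mid #2\right)}
\newcommand{\iv}[2]{[\![#1,#2]\!]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[On the Schmid--Zhuang conjecture]{The Schmid--Zhuang conjecture holds for the majority of rank-two-like $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Erd\H{o}s--Ginzburg--Ziv constant, Davenport constant, zero-sum sequence, group algebra}
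\subjclass[2020]{Primary 11B30; Secondary 05E16, 20K01}

\begin{abstract}
Schmid and Zhuang conjectured that $\s(G)=2\D(G)-1$ for every finite abelian $p$-group with $\D(G)\le 2\exp(G)-1$. For odd $p$, we prove this whenever $2\exp(G)-\D(G)\le (p-1)r+1$, where $r$ is the rank of $G$. For each exponent, this settles more than half of the groups concerned. For every $j\ge1$, we show that the conjectured value is correct to within $p^{j-1}-1$ for all but a proportion less than $2^{-j}$ of them. We also extend the theorems of Schmid--Zhuang and Girard--Zotova to $p=2$. The conjecture remains open in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$ be a finite abelian group, with $1<n_1\mid\dots\mid n_r$. It has \emph{rank} $r$ and \emph{exponent} $\exp(G)=n_r$. A \emph{sequence} over $G$ is a finite unordered list $S=g_1\cdots g_\ell$ of elements of $G$, with repetition allowed. It is \emph{zero-sum} if its terms add up to $0$.

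\medskip
For a set $L$ of positive integers, write $\s_L(G)$ for the least $\ell$ such that any $\ell$ terms from $G$ include a zero-sum subsequence whose length belongs to $L$. Allowing all lengths gives the \emph{Davenport constant} $\D(G)$. Allowing the lengths up to $\exp(G)$ gives $\eta(G)$, and allowing only the length $\exp(G)$ gives the \emph{Erd\H{o}s--Ginzburg--Ziv constant} $\s(G)$. We refer to \cite{GG} for a survey. One always has
\begin{equation}\label{eq:gao}
\eta(G)+\exp(G)-1\le \s(G).
\end{equation}
Gao \cite{Gao} conjectured that this is an equality for every $G$. Wang and Zeng \cite{WZ} recently found the counterexample $C_2^7\oplus C_6$, so the question is now for which groups equality holds. We know of no $p$-group for which it fails.

\medskip
Equality does hold in rank at most two. The value of $\s(G)$ below rests on the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ} and on Reiher's solution \cite{Reiher} of Kemnitz's conjecture; see \cite[Theorem 5.8.3]{GHK}.

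\begin{theorem}\label{thm:ranktwo}
For $1\le m\mid n$, the group $G=C_m\oplus C_n$ has $\D(G)=m+n-1$, $\eta(G)=2m+n-2$ and $\s(G)=2m+2n-3$.
\end{theorem}

In higher rank, the Davenport constant of $p$-groups is given by Olson's formula \cite{Olson}.

\begin{theorem}\label{thm:olson}
If $G$ is a $p$-group, then $\D(G)=1+\sum_{i=1}^r(n_i-1)$.
\end{theorem}

Exact values of $\s(G)$ are much scarcer. By \cite[Lemma 3.2]{Edel}, whenever $\exp(H)$ divides $n$,
\begin{equation}\label{eq:edel}
\eta(H\oplus C_n)\ge n+2\D(H)-2.
\end{equation}
Together with \eqref{eq:gao} and Theorem \ref{thm:olson}, this shows that every $p$-group satisfies
\begin{equation}\label{eq:lower}
2\D(G)-1\le\eta(G)+\exp(G)-1\le\s(G).
\end{equation}
Following Girard and Zotova \cite{GZ}, we say that a $p$-group is \emph{rank-two-like} if $\D(G)\le2\exp(G)-1$. For such a group we put
\[
c(G)=2\exp(G)-\D(G),
\]
so that $1\le c(G)\le\exp(G)$, and we call $c(G)$ the \emph{defect} of $G$. In 2010, Schmid and Zhuang proposed that \eqref{eq:lower} is sharp on this class \cite[Conjecture 4.1]{SZ}.

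\begin{conjecture}\label{conj:SZ}
Every rank-two-like $p$-group satisfies $\s(G)=2\D(G)-1$.
\end{conjecture}

Luo \cite{Luo} proved that the first inequality in \eqref{eq:lower} is an equality for these groups. Conjecture \ref{conj:SZ} therefore says exactly that they satisfy Gao's equality. The best general upper bounds in the literature are the following, from \cite[Theorems 2.1 and 2.6]{GZ}. The case $k=0$ goes back to \cite[Theorem 1.2]{SZ}.

\begin{theorem}\label{thm:GZ}
Let $p\ge3$, and let $G$ be a rank-two-like $p$-group of defect $c$. Then $\s(G)\le2\D(G)-1+(c-1)/2$, and $\s(G)\le2\D(G)-1+c-p^k$ for every integer $k\ge0$ with $p^k\le c$.
\end{theorem}

This proves the conjecture when $p$ is odd and the defect is a power of $p$. For groups of exponent $n$, that is $1+\log_pn$ of the $1+(n-1)/(p-1)$ possible defects. For $p=2$, only special families have been treated; see for instance \cite{FZ,Gao,GS}.

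\section{New results and plan of the paper}

Our main theorem replaces the arithmetic condition on the defect by an inequality.

\begin{theorem}\label{thm:main}
Let $p\ge3$, and let $G$ be a rank-two-like $p$-group of rank $r$. If $c(G)\le(p-1)r+1$, then
\[
\s(G)=\eta(G)+\exp(G)-1=2\D(G)-1.
\]
\end{theorem}

Up to isomorphism, there are finitely many rank-two-like $p$-groups of a given exponent. Theorem \ref{thm:main} applies to a majority of them.

\begin{corollary}\label{cor:half}
Let $n>1$ be a power of an odd prime $p$. Conjecture \ref{conj:SZ} holds for more than half of the rank-two-like $p$-groups of exponent $n$.
\end{corollary}

Here is an explicit family. Its first member not covered by Theorems \ref{thm:ranktwo} and \ref{thm:GZ} gives $\s(C_3^2\oplus C_9)=25$.

\begin{corollary}\label{cor:elem}
Let $n>1$ be a power of an odd prime $p$. If $(n-p)/2\le a(p-1)\le n-1$, then $\s(C_p^a\oplus C_n)=2n+2a(p-1)-1$.
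\end{corollary}

Theorem \ref{thm:main} is the first case of a more general statement. For a power $q$ of $p$, set
\[
M_q(G)=\sum_{i=1}^r\bigl(\min\{n_i,q\}-1\bigr).
\]
In particular $M_p(G)=(p-1)r$.

\begin{theorem}\label{thm:general}
Let $p\ge3$, and let $G$ be a rank-two-like $p$-group. Let $q\ge p$ be a power of $p$, and let $\delta\ge q/p-1$ be an integer. If
\begin{equation}\label{eq:criterion}
c(G)\le M_q(G)+2\delta+2,
\end{equation}
then $\s(G)\le2\D(G)-1+\delta$.
\end{theorem}

With $q=p$, this lowers the term $(c-1)/2$ of Theorem \ref{thm:GZ} by $(p-1)r/2$, or to zero if that is more. Letting $q$ vary shows that the conjecture is true up to a bounded error for almost all groups, uniformly in the exponent.

\begin{corollary}\label{cor:almost}
Let $n>1$ be a power of an odd prime $p$, and let $j\ge1$. Among the rank-two-like $p$-groups of exponent $n$, the proportion of those with $\s(G)\ge2\D(G)-1+p^{j-1}$ is less than $2^{-j}$.
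\end{corollary}

Our second result removes the parity assumption from Theorem \ref{thm:GZ}. Since the largest power of $2$ not exceeding $c$ is greater than $c/2$, it contains both bounds of that theorem for $p=2$.

\begin{theorem}\label{thm:two}
Let $G$ be a rank-two-like $2$-group of defect $c$. Then $\s(G)\le2\D(G)-1+c-2^k$ for every integer $k\ge0$ with $2^k\le c$. Conjecture \ref{conj:SZ} holds for $G$ if $c$ is a power of $2$, and also if $c=3$.
\end{theorem}

As in \cite{GZ,Luo}, exact values persist when the largest cyclic factor is enlarged.

\begin{corollary}\label{cor:lift}
Let $H\oplus C_n$ be a rank-two-like $p$-group of exponent $n$ that satisfies Conjecture \ref{conj:SZ}, for instance by Theorem \ref{thm:main} or \ref{thm:two}. For every positive multiple $m$ of $n$,
\[
\eta(H\oplus C_m)=m+2\D(H)-2\quad\text{and}\quad\s(H\oplus C_m)=2m+2\D(H)-3.
\]
\end{corollary}

\begin{corollary}\label{cor:nine}
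Conjecture \ref{conj:SZ} holds for all groups of exponent at most $9$.
\end{corollary}

The proofs start, like those in \cite{Reiher,SZ,GZ}, from the zero-sum subsequences of length $2\exp(G)$ in a hypothetical counterexample. We encode them in a power series over the group algebra $\F_p[G]$. The new step is to show that this series is killed by every derivation $\F_p[G]\to\F_p[G]$ induced by a homomorphism $G\to\F_p$. Its coefficients then lie in the subalgebra $\F_p[pG]$, and this saves $p-1$ for each cyclic factor of $G$.

\medskip
Section \ref{sec:tools} introduces the series and the congruences we need. Section \ref{sec:main} carries out the descent to $\F_p[pG]$ and proves the results for odd $p$. Section \ref{sec:two} deals with $p=2$, and Section \ref{sec:end} describes what is left open.

\section{The group algebra and useful congruences}\label{sec:tools}

In this section $p$ is any prime and $G$ is a $p$-group. Let $R=\F_p[G]$, with basis $([g])_{g\in G}$, and let $I$ be its augmentation ideal. We denote by $\tau(a)$ the coefficient of $[0]$ in $a\in R$, and by $a\mapsto\bar a$ the automorphism sending $[g]$ to $[-g]$. Ring homomorphisms act on polynomials and power series coefficient by coefficient.

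The first assertion below is Olson's \cite{Olson}.

\begin{lemma}\label{lem:nil}
One has $I^{\D(G)}=0$. More generally, if $q$ is a power of $p$, then $\F_p[qG]\cap I^j=0$ for all $j\ge\D(G)-M_q(G)$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_r$ of $G$ with $e_i$ of order $n_i$, and put $Y_i=1-[e_i]$. Then $Y_i^{n_i}=0$, and the monomials $\prod_iY_i^{b_i}$ with $0\le b_i<n_i$ form a basis of $R$. Those of degree at least $j$ span $I^j$.

Since $[qe_i]=1-Y_i^q$, the subalgebra $\F_p[qG]$ is spanned by the basis monomials in which every $b_i$ is a multiple of $q$. For these, $b_i\le n_i-\min\{n_i,q\}$. By Theorem \ref{thm:olson}, their degree is at most $\D(G)-1-M_q(G)$. The first assertion is the case $q=1$.
\end{proof}

Let $S=g_1\cdots g_N$ be a sequence over $G$. We identify its subsequences with subsets of $\Omega=\iv{1}{N}=\{1,\dots,N\}$. For $A\subseteq\Omega$, let $\sigma(A)=\sum_{i\in A}g_i$. As in \cite{Reiher}, let $\cnt{j}{A}$ be the number of $j$-element subsets of $A$ with sum $0$. Put
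\[
u_i=[g_i],\qquad y_i=1-u_i\in I,\qquad P_A(x)=\prod_{i\in A}(1-u_ix)\in R[x].
\]
Applying $\tau$ to the coefficient of $x^j$ in $P_A$ gives $(-1)^j\cnt{j}{A}$ modulo $p$. Extracting $-u_ix$ from each factor gives the reciprocity relation
\begin{equation}\label{eq:recip}
P_A(x)=(-x)^{|A|}\,[\sigma(A)]\,\overline{P_A}(1/x).
\end{equation}

The next congruence is classical.

\begin{lemma}\label{lem:cong}
Let $q\ge1$ be a power of $p$. If $|A|\ge\D(G)+q-1$, then
\[
\sum_{j\ge0}(-1)^j\cnt{jq}{A}\equiv0\pmod p.
\]
\end{lemma}

\begin{proof}
Expand $P_A=\prod_{i\in A}\bigl((1-x)+xy_i\bigr)$. Any product of $\D(G)$ of the $y_i$ vanishes, so $P_A$ is divisible by $(1-x)^q=1-x^q$. Hence the coefficients of the powers $x^{jq}$ in $P_A$ add up to $0$. Now apply $\tau$, noting that $(-1)^{jq}\equiv(-1)^j\pmod p$.
\end{proof}

Each of our upper bounds is obtained by contradicting the following assumption.

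\medskip
\noindent\textbf{Hypothesis (H).} \emph{The group $G$ is a non-cyclic rank-two-like $p$-group of exponent $n$ and defect $c$. The integer $\delta$ satisfies $0\le\delta\le c-1$. The sequence $S$ has length $N=2\D(G)-1+\delta$, and $\cnt{n}{\Omega}=0$.}

\medskip
Under (H), we put $d=\D(G)-n=n-c$ and $t=d+\delta$. Then
\begin{equation}\label{eq:param}
1\le d\le t\le n-1\qquad\text{and}\qquad N=2n+d+t-1<4n.
\end{equation}
Let $\cZ$ be the family of all $C\subseteq\Omega$ with $|C|=2n$ and $\sigma(C)=0$. For disjoint $A,B\subseteq\Omega$, let $\nu(A,B)$ be the number of members of $\cZ$ that contain $A$ and are disjoint from $B$.

\begin{lemma}\label{lem:design}
Assume \textup{(H)}, and let $A,B\subseteq\Omega$ be disjoint with $|A|+|B|\le t$. Modulo $p$, one has $\nu(A,B)\equiv-1$ if $A$ is empty, and $\nu(A,B)\equiv0$ otherwise. In particular $|\cZ|\equiv-1\pmod p$.
\end{lemma}

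\begin{proof}
We first check that $\cnt{3n}{\Omega}=0$, by the argument of Alon and Dubiner \cite{AD}; see also \cite[Lemma 4.6]{GZ}. Suppose that $E$ is a zero-sum set of size $3n$. Deleting one element of $E$ leaves $3n-1\ge\D(G)+n-1$ elements. By Lemma \ref{lem:cong} with $q=n$, they contain a zero-sum set of size $n$ or $2n$. This set or its complement in $E$ contradicts (H).

Now let $|B|\le t$. Then $|\Omega\setminus B|\ge\D(G)+n-1$. In Lemma \ref{lem:cong} for $\Omega\setminus B$ and $q=n$, only the sizes $0$ and $2n$ contribute, so $1+\nu(\emptyset,B)\equiv0$. The general case follows from the inclusion--exclusion formula
\[
\nu(A,B)=\sum_{A_0\subseteq A}(-1)^{|A_0|}\nu(\emptyset,A_0\cup B).\qedhere
\]
\end{proof}

Since $y_i$ is nilpotent, $1+wy_i$ is a unit of $R[w]$. For $\epsilon\in\{1,-1\}$ we may therefore define a polynomial
\[
F_\epsilon(w)=-\sum_{C\in\cZ}\ \prod_{i\in C}(1+wy_i)^\epsilon\in R[w].
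\]
If $w=x/(1-x)$, then $1-u_ix=(1-x)(1+wy_i)$. So in the power series ring $R[[x]]$,
\begin{equation}\label{eq:FP}
\sum_{C\in\cZ}P_C(x)^\epsilon=-(1-x)^{2n\epsilon}\,F_\epsilon\Bigl(\frac{x}{1-x}\Bigr).
\end{equation}
The symmetry in the next lemma takes over the role of Reiher's double counting, which appears in \cite[Lemma 4.5]{GZ}.

\begin{lemma}\label{lem:F}
Assume \textup{(H)}, and let $\epsilon\in\{1,-1\}$. The coefficient of $w^j$ in $F_\epsilon$ belongs to $I^j$, and $F_\epsilon-1$ is divisible by $w^{t+1}(1+w)^{t+1}$.
\end{lemma}

\begin{proof}
The first property holds for each $(1+wy_i)^\epsilon$ and is preserved by sums and products.

For the second, write $(1+wy_i)^\epsilon=1+wh_i$, where $h_i\in R[w]$ has constant term $\epsilon y_i$. Expanding the products gives
\begin{equation}\label{eq:expand}
F_\epsilon=-\sum_{A\subseteq\Omega}\nu(A,\emptyset)\,w^{|A|}\prod_{i\in A}h_i.
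\end{equation}
By Lemma \ref{lem:design}, $F_\epsilon-1$ is divisible by $w^{t+1}$. Next,
\[
1+(-1-w)y_i=u_i(1+w\bar y_i),
\]
and $\prod_{i\in C}u_i=1$ for every $C\in\cZ$. Hence $F_\epsilon(-1-w)=\overline{F_\epsilon}(w)$, which shows that $F_\epsilon-1$ is also divisible by $(1+w)^{t+1}$. The two divisors generate comaximal ideals, so their product divides $F_\epsilon-1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Theorem \ref{thm:general} and their corollaries}\label{sec:main}

We aim to prove that $F_{-1}=1$. By Lemma \ref{lem:F}, it is enough to bound its degree by $2t+1$. The bound $\D(G)-1$ given by Olson's lemma suffices only when $c\le2\delta+2$, and the next two lemmas improve on it. They hold for every prime $p$.

\begin{lemma}\label{lem:vanish}
Assume \textup{(H)}. If $T\subseteq\Omega$ and $1\le|T|\le\delta+1$, then
\[
\sum_{C\in\cZ,\ C\supseteq T}P_C^{-1}=0\quad\text{in }R[[x]].
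\]
\end{lemma}

\begin{proof}
Fix $i\in T$ and $B\subseteq T\setminus\{i\}$, so that $|B|\le\delta$. Let $\cZ_B$ consist of the members of $\cZ$ that contain $i$ and are disjoint from $B$. Consider the polynomial
\[
V=\sum_{C\in\cZ_B}P_{\Omega\setminus(B\cup C)}.
\]
Its coefficient of $x^j$ is
\[
(-1)^j\sum_A\nu(\{i\},A\cup B)\,[\sigma(A)],
\]
where $A$ runs over the $j$-element subsets of $\Omega\setminus(B\cup\{i\})$. By Lemma \ref{lem:design}, this coefficient vanishes for $j\le t-1-|B|$.

All the sets $\Omega\setminus(B\cup C)$ with $C\in\cZ_B$ have the same sum $g=\sigma(\Omega)-\sigma(B)$. By \eqref{eq:param}, they also have the same size $\ell=d+t-1-|B|$. Thus $\deg V\le\ell$, and \eqref{eq:recip} gives
\[
V(x)=(-x)^\ell\,[g]\,\overline V(1/x).
\]
So the coefficient of $x^j$ also vanishes for $j\ge\ell-(t-1-|B|)=d$. Since $t-1-|B|\ge d-1$, the two ranges cover every $j$, and $V=0$.

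Multiplying by $P_BP_\Omega^{-1}$, we obtain $\sum_{C\in\cZ_B}P_C^{-1}=0$. By inclusion--exclusion,
\[
\sum_{C\in\cZ,\ C\supseteq T}P_C^{-1}=\sum_{B\subseteq T\setminus\{i\}}(-1)^{|B|}\sum_{C\in\cZ_B}P_C^{-1}=0.\qedhere
\]
\end{proof}

We now turn this vanishing into a restriction on the coefficients of $F_{-1}$. When $q=p$, the map $\theta$ below is the identity plus $z$ times a derivation of $R$. For larger $q$, it encodes the usual higher derivations of a modular group algebra.

\begin{lemma}\label{lem:descent}
Assume \textup{(H)}, and let $q\ge p$ be a power of $p$ with $q/p\le\delta+1$. Then all coefficients of $F_{-1}$ belong to $\F_p[qG]$.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_{C\in\cZ}P_C^{-1}$. The substitution $w=x/(1-x)$ is invertible over $\F_p$. So by \eqref{eq:FP}, it suffices to prove the assertion for $\Phi$.

Let $g\in G\setminus qG$. The group $G/qG$ is a direct sum of cyclic groups whose orders divide $q$. Hence there is a homomorphism $\psi\colon G\to\Z/q\Z$ with $\psi(g)\ne0$. In the ring $R'=R[z]/(z^{q/p+1})$ we have
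\[
(1+z)^q=1+z^q=1\quad\text{and}\quad(1+z)^{q/p}=1+z^{q/p}\ne1,
\]
so $1+z$ has order exactly $q$. The rule
\[
\theta([h])=(1+z)^{\psi(h)}[h]\qquad(h\in G)
\]
therefore defines a ring homomorphism $\theta\colon R\to R'$, which agrees with the inclusion modulo $z$. It follows that for each $i\in\Omega$ there is $\gamma_i\in R'[[x]]$ with
\[
\theta\bigl((1-u_ix)^{-1}\bigr)=(1-u_ix)^{-1}(1+z\gamma_i).
\]
Multiplying over $i\in C$ and summing over $C\in\cZ$, we find
\[
\theta(\Phi)=\sum_{T\subseteq\Omega}z^{|T|}\Bigl(\prod_{i\in T}\gamma_i\Bigr)\sum_{C\in\cZ,\ C\supseteq T}P_C^{-1}.
\]
The terms with $1\le|T|\le q/p$ vanish by Lemma \ref{lem:vanish}. Those with $|T|>q/p$ vanish because $z^{|T|}=0$. Thus $\theta(\Phi)=\Phi$.

If $a\in\F_p$ is the coefficient of $[g]x^j$ in $\Phi$, this gives $a(1+z)^{\psi(g)}=a$. Since $(1+z)^{\psi(g)}\ne1$, we conclude that $a=0$.
\end{proof}

\begin{proposition}\label{prop:one}
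Assume \textup{(H)}. If some power $q\ge p$ of $p$ satisfies $q/p\le\delta+1$ and \eqref{eq:criterion}, then $F_{-1}=1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:F} and \ref{lem:descent}, the coefficient of $w^j$ in $F_{-1}$ lies in $\F_p[qG]\cap I^j$. Lemma \ref{lem:nil} and \eqref{eq:criterion} then give
\[
\deg F_{-1}\le2n-c-1-M_q(G)\le2n-2c+2\delta+1=2t+1.
\]
By Lemma \ref{lem:F}, $F_{-1}-1$ is a multiple of a monic polynomial of degree $2t+2$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The cyclic case is in Theorem \ref{thm:ranktwo}, and the case $\delta\ge c(G)$ follows from Theorem \ref{thm:GZ} with $k=0$. In the remaining cases, a counterexample would satisfy (H). Proposition \ref{prop:one} and \eqref{eq:FP} would then give
\[
\sum_{C\in\cZ}P_C^{-1}=-(1-x)^{-2n}.
\]
Multiply by $(1-x)^{2n}P_\Omega$. As $(1-x)^n=1-x^n$, we get
\begin{equation}\label{eq:factor}
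P_\Omega=-(1-2x^n+x^{2n})\sum_{C\in\cZ}P_{\Omega\setminus C}.
\end{equation}
Apply $\tau$ to the coefficient of $x^n$ on both sides. Neither $\Omega$ nor any $\Omega\setminus C$ contains a zero-sum set of size $n$, and each $P_{\Omega\setminus C}$ has constant term $1$. What remains is
\[
0\equiv2|\cZ|\equiv-2\pmod p,
\]
which is impossible for odd $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:elem}]
Theorem \ref{thm:general} with $q=p$ and $\delta=0$ gives $\s(G)\le2\D(G)-1$, so equality holds throughout \eqref{eq:lower}.

The group $C_p^a\oplus C_n$ has rank $a+1$ and defect $n-a(p-1)$. The conditions $1\le c\le(p-1)r+1$ are thus exactly those of the corollary.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:half} and \ref{cor:almost}]
The first is the case $j=1$ of the second. Put $q=p^j$ and $\delta=q/p-1$. Let $\mathcal G$ be the set of isomorphism classes of rank-two-like $p$-groups of exponent $n$, and let $\mathcal B\subseteq\mathcal G$ consist of those for which \eqref{eq:criterion} fails. By Theorem \ref{thm:general}, it suffices to prove that $2^j|\mathcal B|<|\mathcal G|$.

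If $q\ge n$, then $M_q(G)\ge n-1\ge c(G)-1$ for all $G\in\mathcal G$, and $\mathcal B$ is empty. Suppose that $q<n$, and write $G\in\mathcal B$ as
\[
G\simeq C_p^{a_1}\oplus C_{p^2}^{a_2}\oplus\dots\oplus C_{p^j}^{a_j}\oplus K,
\]
where all invariant factors of $K$ exceed $q$. Note that $\exp(K)=n$. With $\Sigma=\sum_{i=1}^ja_i(p^i-1)$, we have $M_q(G)\ge\Sigma+q-1$. The failure of \eqref{eq:criterion} therefore implies
\[
c(G)\ge\Sigma+q+2q/p.
\]
For $b\in\{0,1\}^j$, let $G_b$ be the group obtained from $G$ by replacing each $a_i$ with $2a_i+b_i$. It has exponent $n$. Since $p+\dots+p^j<q+q/(p-1)\le q+2q/p$, Theorem \ref{thm:olson} gives
\[
2n-\D(G_b)=c(G)-\Sigma-\sum_{i=1}^jb_i(p^i-1)>j\ge1.
\]
So $G_b$ lies in $\mathcal G$ and differs from $C_n\oplus C_n$, which has defect $1$. The map $(G,b)\mapsto G_b$ from $\mathcal B\times\{0,1\}^j$ to $\mathcal G$ is injective, and we have just seen that it is not surjective.
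\end{proof}

The lifting step uses a standard inequality \cite[Proposition 5.7.11]{GHK}. If $K$ is a subgroup of $G$ with $\exp(G)=\exp(K)\exp(G/K)$, then
\begin{equation}\label{eq:induct}
\s(G)\le(\s(K)-1)\exp(G/K)+\s(G/K).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
Let $G=H\oplus C_m$ and $K=nG$. Then $K\simeq C_{m/n}$ and $G/K\simeq H\oplus C_n$. By assumption $\s(G/K)=2n+2\D(H)-3$. So \eqref{eq:induct} and Theorem \ref{thm:ranktwo} give
\[
\s(G)\le(2m/n-2)n+2n+2\D(H)-3=2m+2\D(H)-3.
\]
Comparing with \eqref{eq:gao} and \eqref{eq:edel} determines both constants.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

For $p=2$, the coefficient of $x^n$ in \eqref{eq:factor} yields no contradiction. We recover the lost factor $2$ by counting the zero-sum subsets of each $C\in\cZ$ up to complementation.

\begin{lemma}\label{lem:half}
Assume \textup{(H)} with $p=2$, and let $q$ be a power of $2$ with $1\le q\le c$. Then there is a multiple $j$ of $q$, with $0<j<n$, for which $\sum_{C\in\cZ}\cnt{j}{C}$ is odd.
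\end{lemma}

\begin{proof}
Fix $C\in\cZ$ and $i\in C$. Let $\mathcal A$ be the family of zero-sum subsets of $C$ whose size is a multiple of $q$. We have $|C\setminus\{i\}|=2n-1\ge\D(G)+q-1$. By Lemma \ref{lem:cong}, an even number of members of $\mathcal A$ avoid $i$.

Since $q$ divides $2n$, complementation in $C$ splits $\mathcal A$ into pairs. Each pair has exactly one member avoiding $i$. It also has exactly one member of size less than $n$, because size $n$ does not occur. Hence
\[
\sum_{0\le j<n,\ q\mid j}\cnt{j}{C}\equiv0\pmod2.
\]
Sum this over $C\in\cZ$. The terms with $j=0$ contribute $|\cZ|$, which is odd by Lemma \ref{lem:design}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Theorem \ref{thm:ranktwo} we may assume that $G$ is not cyclic. Put $q=2^k$, and suppose that (H) holds with $\delta=c-q$, so that $t=n-q$. For $1\le j\le t$, Lemma \ref{lem:design} gives
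\[
\sum_{C\in\cZ}\cnt{j}{C}=\sum_{|A|=j,\ \sigma(A)=0}\nu(A,\emptyset)\equiv0\pmod2.
\]
Every multiple of $q$ below $n$ is at most $t$, so this contradicts Lemma \ref{lem:half}. The upper bound follows. When $c=2^k$, it matches \eqref{eq:lower}.

Now let $c=3$, and suppose that (H) holds with $\delta=0$, so that $t=n-3$. By Lemmas \ref{lem:nil} and \ref{lem:F}, $\deg F_1\le\D(G)-1=2t+2$, and
\[
F_1=1+a\,w^{t+1}(1+w)^{t+1}\quad\text{for some }a\in R.
\]
By \eqref{eq:expand} and Lemma \ref{lem:design}, the coefficient of $w^{t+1}$ in $F_\epsilon$ is
\[
-\epsilon^{t+1}\sum_{|A|=t+1}\nu(A,\emptyset)\prod_{i\in A}y_i,
\]
which does not depend on $\epsilon$ in characteristic $2$. As $M_2(G)\ge1$, Proposition \ref{prop:one} applies with $q=2$ and gives $F_{-1}=1$. Hence $a=0$, and \eqref{eq:FP} becomes $\sum_{C\in\cZ}P_C=1+x^{2n}$. So $\sum_{C\in\cZ}\cnt{j}{C}$ is even for all $0<j<n$, contradicting Lemma \ref{lem:half} with $q=1$.
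\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nine}]
A rank-two-like group of prime exponent has rank at most two, so Theorem \ref{thm:ranktwo} applies. Theorem \ref{thm:two} covers all $2$-groups of defect at most $4$, and hence all groups of exponent $4$.

A group $H\oplus C_8$ of defect at least $5$ has $\D(H)\le4$. Then $H\oplus C_4$ is rank-two-like of exponent $4$, and Corollary \ref{cor:lift} applies.

The rank-two-like groups of exponent $9$ and rank at least three are $C_3^a\oplus C_9$ with $2\le a\le4$. They fall under Corollary \ref{cor:elem}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Gao's equality also determines the invariants lying between $\eta(G)$ and $\s(G)$; see \cite[Section 5]{Luo} and \cite[Corollary 6.1]{GZ}. For every group $G=H\oplus C_m$ in Corollary \ref{cor:lift} and every $j\in\iv{1}{m}$, we thus obtain
\[
\s_{\iv{j}{m}}(G)=m+2\D(H)+j-3.
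\]

\medskip
We have not proved Conjecture \ref{conj:SZ} in full. Theorem \ref{thm:main} is strongest in large rank, and for fixed $p$ and fixed rank it reaches only bounded defects. In particular, rank three remains open in general. The smallest odd exponent with an unresolved group is $25$. There the only case left is $C_5^2\oplus C_{25}$, for which Theorem \ref{thm:general} gives
\[
65\le\s(C_5^2\oplus C_{25})\le67.
\]

\medskip
The argument stops at two points. At the conjectured length, Lemma \ref{lem:vanish} applies only to singletons, which allows a descent from $G$ to $pG$ but not to $p^2G$. By \eqref{eq:factor}, a proof that $F_{-1}=1$ whenever (H) holds with $\delta=0$ would settle the conjecture for all odd $p$. For $p=2$, the descent is still valid, but our final step needs $F_1$ rather than $F_{-1}$. We do not know whether Theorem \ref{thm:main} extends to this prime.

\end{document}
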